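\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle\zeta\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf The sharp stability constant for the Yamabe inequality on long Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine the best constant in the stability inequality of Bianchi--Egnell type for the Yamabe problem on $M=\Sp^1\times\Sp^{n-1}$, in every dimension $n\ge3$, when the circle is sufficiently long. The constant is exactly
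$$1-\frac{Y(M)}{Y(\Sp^n)},$$
where $Y$ is the Yamabe constant. It is not attained, and every minimizing sequence converges weakly to zero. Thus K\"onig's existence theorem for stability optimizers on the sphere does not extend to locally conformally flat manifolds in any dimension, although these manifolds have positive mass. The result also holds for twisted products, and for the conformally covariant operators of every real order $2s\in(0,n)$. For each order we classify the minimizers of the underlying Sobolev inequality and find the asymptotics of the global and local stability constants.

\section{Introduction}

Consider the stability inequality
\begin{equation}\label{stab}
\|u\|^2-Y(M)|u|_p^2\ \ge\ c\,\dist(u,\M)^2,\qquad u\in H^1(M).
\end{equation}
Here $M$ is a closed Riemannian manifold of dimension $n\ge3$ with Yamabe constant $Y(M)>0$, $p=\frac{2n}{n-2}$, and $\|u\|^2$ is the quadratic form of the conformal Laplacian. The set $\M$ is the cone on which the left side vanishes, and the distance is measured in $\|\cdot\|$. The best constant $c(M)$ is a conformal invariant. A function $u\notin\M$ which gives equality with $c=c(M)$ is called an \emph{optimizer}.

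When $M=\Sp^n$, inequality \eqref{stab} was asked for by Br\'ezis and Lieb \cite{BL85} and proved by Bianchi and Egnell \cite{BE}. Chen, Frank and Weth \cite{CFW} extended it to all orders. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} gave explicit lower bounds for $c(\Sp^n)$, and K\"onig \cite{K1,K2} proved that an optimizer exists. The value of $c(\Sp^n)$ is unknown.

On a general closed manifold, Engelstein, Neumayer and Spolaor \cite{ENS} proved a stability estimate with some power of the distance, which is $2$ for generic metrics. Frank \cite{F} showed that on $\Sp^1\times\Sp^{n-1}$ the power is $2$ except for one length of the circle, where it is $4$.

Recently, Andrade, K\"onig, Ratzkin and Wei \cite{AKRW} studied the existence of optimizers on closed manifolds and gave sufficient conditions for it. If $M$ is not conformal to the sphere, a concentrating bubble shows that
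\begin{equation}\label{thr}
c(M)\le 1-\frac{Y(M)}{Y(\Sp^n)} .
\end{equation}
A strict inequality in \eqref{thr} would exclude this loss of compactness, as the strict inequality of Aubin and Schoen does in the Yamabe problem. However, when Schoen's test functions are inserted in \eqref{stab}, as in \cite{AKRW}, two terms compete. One is the mass of the Green function, and the other is the overlap of the Green function with the Yamabe minimizers. The positive mass theorem alone therefore does not decide the matter on locally conformally flat manifolds. This leaves the following problem.

\medskip
\noindent{\bf Problem.} Is \eqref{thr} always strict? Does an optimizer exist whenever $c(M)>0$?
\medskip

In this paper we show that both answers are negative in every dimension, by computing $c(M)$ on a family of locally conformally flat manifolds. The proof does not depend on the order of the operator, so we treat all orders at once.

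We first describe the setting. Let
$$n\ge2,\qquad 0<s<\frac n2,\qquad \gamma=\frac{n-2s}2,\qquad p=\frac{2n}{n-2s}=\frac n\gamma .$$
On the cylinder $\Cy=\R\times\Sp^{n-1}$ we use coordinates $(t,\omega)$, the measure $|\Sp^n|^{-1}dt\,d\omega$, and the operator
$$Av=\frac{\Gamma(\frac n2-s)}{\Gamma(\frac n2+s)}\,|x|^{\frac n2+s}(-\Delta_x)^s\big(|x|^{-\gamma}v\big),\qquad x=e^t\omega .$$
If $\mathcal Y_\ell$ is a spherical harmonic of degree $\ell$, then $A$ multiplies $e^{i\xi t}\mathcal Y_\ell(\omega)$ by a positive constant times
\begin{equation}\label{mult}
\left|\frac{\Gamma\big(\frac n4+\frac{\ell+s+i\xi}2\big)}{\Gamma\big(\frac n4+\frac{\ell-s+i\xi}2\big)}\right|^2,
\end{equation}
see \cite{Y}. Up to a constant, $A$ is the conformal Laplacian for $s=1$ and the Paneitz operator for $s=2$.

For $T\ge2$ and an orthogonal matrix $O\in\mathrm O(n)$, define the Hopf manifold
$$M=M_{T,O}=\Cy/\langle g\rangle,\qquad g(t,\omega)=(t+T,O\omega).$$
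For $O=I$ this is $\Sp^1\times\Sp^{n-1}$ with a circle of length $T$. The operator $A$ and the translations in $t$ descend to $M$. On $\Hs=H^s(M)$ we set
$$Q(u,v)=\int_M uAv,\qquad \|u\|^2=Q(u,u),\qquad Y=\inf_{u\ne0}\frac{\|u\|^2}{|u|_p^2}.$$
With our normalization the corresponding constant of the sphere is $1$. For $s=1$ we thus have $Y=Y(M)/Y(\Sp^n)$. Finally, let $\M=\{u:\|u\|^2=Y|u|_p^2\}$ and
$$\mathcal S(u)=\frac{\|u\|^2-Y|u|_p^2}{\dist(u,\M)^2},\qquad c(M)=\inf_{u\notin\M}\mathcal S(u).$$
Our main result is the following.

\begin{theorem}\label{T1}
There exists $T_0=T_0(n,s)$ such that, for all $T\ge T_0$ and $O\in\mathrm O(n)$, we have $Y<1$ and
\begin{equation}\label{main}
\|u\|^2-Y|u|_p^2>(1-Y)\dist(u,\M)^2\qquad\text{for all }u\in\Hs\setminus\M .
\end{equation}
The constant $1-Y$ is the best possible. Hence $c(M)=1-Y$, and there is no optimizer.
\end{theorem}

The next theorem identifies $\M$ and the size of the constant. Define
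$$\kappa=\frac{\Gamma(n)\Gamma(s)}{\Gamma(\frac n2)\Gamma(\frac n2+s)} .$$

\begin{theorem}\label{T2}
For $T\ge T_0$ there is a positive function $h$ of $t$ alone such that $\M=\{\lambda h(\cdot-\tau):\lambda,\tau\in\R\}$. Moreover, uniformly in $O$,
$$c(M)=1-Y=(2\kappa+o(1))e^{-\gamma T}\qquad\text{as }T\to\infty .$$
\end{theorem}

\begin{remark}{\rm
For $s=1$ and $O=I$, the description of $\M$ is classical \cite{S}: $h$ is a Fowler solution. Then $Y$, and hence $c(M)$, is given by a quadrature. Periodic solutions for other orders were studied in \cite{DDGW,FK,JX}. We do not use these results.}
\end{remark}

A minimizing sequence for $\mathcal S$ could also lose compactness by approaching $\M$. This is measured by the local constant
$$c_{\rm loc}(M)=\lim_{\delta\to0^+}\inf\big\{\mathcal S(u):0<\dist(u,\M)\le\delta\|u\|\big\}.$$

\begin{theorem}\label{T3}
Uniformly in $O$,
$$\lim_{T\to\infty}\frac{c_{\rm loc}(M)}{c(M)}=\frac{2(n+1)}{n+2s}>1 .$$
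For all large $T$, every sequence with $\|u_i\|=1$ and $\mathcal S(u_i)\to c(M)$ converges weakly to zero.
\end{theorem}

\begin{remark}{\rm
For $s=1$ the situation is the opposite of the one on the sphere.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\Sp^n$, see \cite{K1,K2} & $M_{T,O}$, $T$ large\\
\hline
best constant & unknown & $1-Y(M)/Y(\Sp^n)$\\
\hline
optimizer & exists & does not exist\\
\hline
minimizing sequences & compact up to symmetries & weakly null\\
\hline
\end{tabular}
\end{center}
We know of no closed manifold in the literature for which a positive value of the best constant in \eqref{stab} has been computed.}
\end{remark}

\begin{remark}{\rm
Like \cite{BE}, we expand around a family of almost optimal functions. We use periodic sums of bubbles, a device familiar from the theory of Delaunay solutions \cite{ADGW}. The bubbles are parametrized by hyperbolic space. For a bubble at distance $r$ from the axis of $g$, the energy gained from its translates is about $(1-Y)\cosh^{-2\gamma}r$. Its squared overlap with $h$ is strictly larger than $\cosh^{-2\gamma}r$ for $r>0$, by convexity. This is the reason for \eqref{main}.

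The difficulty is that both sides of \eqref{main} are exponentially small, and that the margin between them vanishes as $r\to\infty$ and as $r\to0$. For $r\to\infty$ we keep all errors proportional to the interaction (Proposition \ref{P1}). For $r\to0$ we deform the exact minimizer with a complex parameter, so that Cauchy's estimates supply the second order accuracy (Proposition \ref{P3}).}
\end{remark}

\begin{remark}{\rm
Our $T_0$ is not explicit. Some restriction on $T$ is needed, since by \cite{F} we have $c(M)=0$ for $s=1$, $O=I$ and $T=2\pi/\sqrt{n-2}$. We do not determine $c(M)$ for $T<T_0$.}
\end{remark}

We close with some notation and the plan of the paper. We write $|\cdot|_q$ for the $L^q$ norm, $p'=p/(p-1)$, and $\|\cdot\|_*$ for the norm of $\Hs^*$. Note that $\gamma(p-2)=2s$. The positive constants $c,C$ depend only on $n$ and $s$. Unless stated otherwise, we work along arbitrary sequences $T=T_j\to\infty$ and $O=O_j$, omit the index $j$, and pass to subsequences freely. Limits and the symbol $o(1)$ refer to $j\to\infty$. Section \ref{S2} contains the preliminary results. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

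\section{Preliminary results}\label{S2}

The multiplier \eqref{mult} is comparable to $(1+\xi^2+\ell^2)^s$, and the manifolds $M$ have uniformly bounded geometry. Therefore, for a fixed integer $N\ge s$,
\begin{equation}\label{unif}
|u|_p\le C\|u\|,\qquad \|f\|_*\le C|f|_{p'},\qquad \|mu\|\le C\|m\|_{C^N}\|u\| .
\end{equation}
The inverse $G=A^{-1}$ is the Riesz potential in cylindrical coordinates. Its kernel is a positive multiple of $(\cosh(t-t')-\omega\cdot\omega')^{-\gamma}$. Letting $G$ act on $g$-invariant functions, we have $\|f\|_*^2=\int_MfGf$. We set
$$\eps=e^{-\gamma T},\qquad \Sigma=\{|t|\le T/2\},\qquad \Pi v=\sum_{k\in\mathbb Z}v\circ g^k,$$
and we identify $M$ with the fundamental domain $\Sigma$.

\subsection{Bubbles on the cylinder}

For $a=(\tau,\zeta)\in\R\times\R^n$ let $\jz=(1+\zeta\cdot\zeta)^{1/2}$ and
$$U_a(t,\omega)=\big(\jz\cosh(t-\tau)-\zeta\cdot\omega\big)^{-\gamma}.$$
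In particular $U_0=\cosh^{-\gamma}t$. The functions $|x|^{-\gamma}U_a$ are exactly the standard bubbles on $\R^n$. By Lieb's theorem \cite{L},
\begin{equation}\label{sob}
AU_a=U_a^{p-1},\qquad \int_\Cy U_a^p=1,\qquad |v|_p^2\le\int_\Cy vAv\quad\text{for }v\in H^s(\Cy).
\end{equation}
We use the following consequence of the stability theorem of \cite{CFW}.

\medskip
\noindent{\bf (C)} {\it If $\int_\Cy v_jAv_j\to1$ and $|v_j|_p\to1$, then $v_j\mp U_{a_j}\to0$ in $H^s(\Cy)$ for suitable $a_j$ and signs.}
\medskip

Let $[\cdot,\cdot]$ be the Lorentz form of signature $(+,-,\dots,-)$ on $\R^{n+2}$, and put
$$X_a=(\jz\cosh\tau,\jz\sinh\tau,\zeta),\qquad \nu=(\cosh t,\sinh t,\omega).$$
Then $U_a=[X_a,\nu]^{-\gamma}$, and $X_a$ runs over the hyperboloid $[X,X]=1$, $X_0>0$. The hyperbolic distance $d$ between $a$ and $a'=(\tau',\zeta')$ satisfies
\begin{equation}\label{hyp}
\cosh d=\jz\langle\zeta'\rangle\cosh(\tau-\tau')-\zeta\cdot\zeta' .
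\end{equation}

Choose an orthonormal tangent frame $e_1,\dots,e_{n+1}$ at $X_a$, depending smoothly on $a$. Put $x^a_i=-[e_i,\nu]/[X_a,\nu]$ and $x_0^a=1$. The map $x^a=(x_1^a,\dots,x_{n+1}^a):\Cy\to\Sp^n$ is conformal, and it carries the measure with density $U_a^p$ to the uniform probability measure $\sigma$. The derivative of $U_a$ in the direction $e_i$ is $\gamma x_i^aU_a$. For a spherical harmonic $\mathcal Y_\ell$ on $\Sp^n$, conformal covariance gives (see \cite{B})
\begin{equation}\label{spec}
A\big(U_a\mathcal Y_\ell(x^a)\big)=\lambda_\ell U_a^{p-1}\mathcal Y_\ell(x^a),\qquad \lambda_\ell=\prod_{k=0}^{\ell-1}\frac{n-\gamma+k}{\gamma+k}.
\end{equation}
Thus $\lambda_0=1<\lambda_1=p-1<\lambda_2<\cdots$. Expanding in harmonics, we obtain for $f=U_a^{p-2}v$
\begin{equation}\label{gap}
\int_\Cy fGf\le\frac1{\lambda_2}\int_\Cy U_a^{p-2}v^2+(n+1)\sum_{i=0}^{n+1}\Big(\int_\Cy f\,x_i^aU_a\Big)^2 .
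\end{equation}
If $X_{a'}=\cosh d\,X_a+\sinh d\,e_1$, then $U_{a'}/U_a=(\cosh d-x_1^a\sinh d)^{-\gamma}$. Hence, for any two points at distance $d$,
\begin{equation}\label{phi}
\int_\Cy U_a^{p-1}U_{a'}=\phi(d):=\int_{\Sp^n}(\cosh d-x_1\sinh d)^{-\gamma}\,d\sigma .
\end{equation}

\begin{lemma}\label{Lphi}
Let $b=\frac{\gamma(n-\gamma)}{n+1}$ and $\beta=\frac{\gamma(\gamma+1)}{2(n+1)}$. Then $b<\gamma$, and the following hold.
\begin{enumerate}
\item[(i)] $\phi(d)<1$ for $d>0$, and $e^{\gamma d}\phi(d)$ increases to $\kappa$ as $d\to\infty$.
\item[(ii)] $2(1-\phi(d))=bd^2+O(d^4)$ as $d\to0$.
\item[(iii)] $\int_\Cy(\cosh t-v\cdot\omega)^{-\gamma}U_0^{p-1}\ge1+\beta|v|^2$ for $v\in\R^n$ with $|v|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $\phi<1$ is the strict H\"older inequality. Next,
$$e^{\gamma d}\phi(d)=\int_{\Sp^n}\Big(\frac{1-x_1}2+e^{-2d}\,\frac{1+x_1}2\Big)^{-\gamma}d\sigma ,$$
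and $\frac{1-x_1}2$ has the Beta distribution with parameters $(\frac n2,\frac n2)$. Its moment of order $-\gamma$ is $\kappa$, which proves (i). Part (ii) follows from Taylor's formula and $\int x_1^2\,d\sigma=\frac1{n+1}$. The integral in (iii) equals $\int_{\Sp^n}(1-|v|x_1)^{-\gamma}d\sigma$. The estimate then follows from
$$\tfrac12\big((1-y)^{-\gamma}+(1+y)^{-\gamma}\big)\ge1+\tfrac12\gamma(\gamma+1)y^2,\qquad |y|<1.\qedhere$$
\end{proof}

\subsection{Energy estimates}

On $M$ we define
$$W_a=\Pi U_a,\qquad Z_{a,i}=\Pi(x_i^aU_a)\quad(0\le i\le n+1),\qquad \eps_\zeta=\eps\jz^{-2\gamma}.$$
The functions $Z_{a,i}$ span the same space as $W_a$ and its first derivatives in $a$.

Take $a=(0,\zeta)$, and write $U=U_a$, $U_k=U\circ g^k$ and $B=\sum_{k\ne0}U_k$, so that $W_a=U+B$. If $e$ is a unit vector with $\zeta=|\zeta|e$, then
$$\jz\Big(\cosh t-1+\frac{1-e\cdot\omega}2\Big)\le\jz\cosh t-\zeta\cdot\omega\le2\jz e^{|t|}.$$
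Since $2\gamma<n$, it follows that
\begin{equation}\label{ptU}
\begin{gathered}
U\ge c\jz^{-\gamma}e^{-\gamma|t|}\ \text{ on }\Cy,\qquad U\le C\jz^{-\gamma}e^{-\gamma|t|}\ \text{ for }|t|\ge1,\\
\int_{|t|\le1}U\le C\jz^{-\gamma}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{ptB}
B\le C\jz^{-\gamma}\eps e^{\gamma|t|}\le CU\qquad\text{on }\Sigma .
\end{equation}

\begin{proposition}\label{P1}
Uniformly in $a=(\tau,\zeta)$,
$$\|W_a\|^2=1+(2\kappa+o(1))\eps_\zeta,\qquad |W_a|_p^2=1+(4\kappa+o(1))\eps_\zeta,\qquad |AW_a-W_a^{p-1}|_{p'}^2=o(\eps_\zeta).$$
\end{proposition}

\begin{proof}
We may assume $\tau=0$. By \eqref{hyp}, the distance $d_k$ between the parameters of $U$ and $U_k$ satisfies $e^{d_k}=\jz^2e^{|k|T}(1+o(1))$, uniformly in $k\ne0$. Hence, by \eqref{phi} and Lemma \ref{Lphi},
\begin{equation}\label{e1}
\|W_a\|^2=\int_\Cy U^{p-1}W_a=1+\sum_{k\ne0}\phi(d_k)=1+(2\kappa+o(1))\eps_\zeta .
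\end{equation}

H\"older's inequality gives $\int_{|t|\le1}U^{p-2}\le C$. Together with \eqref{ptU} and \eqref{ptB}, this yields
$$J:=\int_\Sigma U^{p-2}B^2\le C\jz^{-2\gamma}\eps^2\Big(1+\int_1^{T/2}e^{2(\gamma-s)t}dt\Big)\le C\eps_\zeta T\big(\eps+e^{-sT}\big),$$
$$K:=\int_\Sigma UB^{p-1}\le C\jz^{-n}\eps^{p-1}\Big(1+\int_1^{T/2}e^{2st}dt\Big)\le C\eps_\zeta e^{-sT}.$$
Thus $J$ and $K$ are $o(\eps_\zeta)$. Moreover,
$$\int_{\Cy\setminus\Sigma}U^p\le\int_{\Cy\setminus\Sigma}U^{p-1}W_a=\int_\Sigma W_a\sum_{k\ne0}U_k^{p-1}\le CK .$$
So \eqref{e1} implies
$$\int_\Sigma U^p=1+o(\eps_\zeta),\qquad \int_\Sigma U^{p-1}B=(2\kappa+o(1))\eps_\zeta .$$

Since $B\le CU$ on $\Sigma$, we have $|W_a^p-U^p-pU^{p-1}B|\le CU^{p-2}B^2$ there. Hence $\int_MW_a^p=1+(2p\kappa+o(1))\eps_\zeta$, which is the second assertion. Finally,
$$|AW_a-W_a^{p-1}|=\Big|\sum_kU_k^{p-1}-(U+B)^{p-1}\Big|\le CU^{p-2}B\qquad\text{on }\Sigma ,$$
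and $|U^{p-2}B|_{p'}^2\le|U|_p^{p-2}J\le J$ by H\"older's inequality.
\end{proof}

We record three further facts. For fixed $T$, \eqref{ptU} gives $\int_MW_a\le C\jz^{-\gamma}$. Hence
\begin{equation}\label{weak}
W_a\rightharpoonup0\quad\text{in }\Hs\qquad\text{as }|\zeta|\to\infty .
\end{equation}
For $a=(0,\zeta)$ with $|\zeta|\le1$ we have $|\nabla_\zeta(x_i^aU_a^{p-1})|\le CU_0^{p-1}$. So \eqref{spec} and \eqref{unif} give
\begin{equation}\label{lip}
\|Z_{a,i}-Z_{0,i}\|\le C|\zeta| .
\end{equation}
For such $a$ we also have $|U_a-U_0|\le C|\zeta|U_0$ and $|U_a^{p-1}-U_0^{p-1}|\le C|\zeta|U_0^{p-1}$. In the identity
$$\|W_a-W_0\|^2=\sum_k\int_\Cy(U_a^{p-1}-U_0^{p-1})\,(U_a-U_0)\circ g^k ,$$
the terms with $k\neq0$ therefore contribute $O(\eps|\zeta|^2)$. By Lemma \ref{Lphi} (ii),
\begin{equation}\label{dW}
\|W_a-W_0\|^2=\big(b+O(\eps)+O(|\zeta|^2)\big)|\zeta|^2 .
\end{equation}

\subsection{Almost optimal functions}

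Let $L\ge1$, and let $f$ be supported in $\{|t|\le T/2-L\}$. We regard $f$ as a function both on $M$ and on $\Cy$. On the support of $f$, the kernel of the $k$-th image term of $G$ is at most $Ce^{-\gamma(|k|T-|t|-|t'|)}$ for $k\ne0$. Also $\int|f|e^{\gamma|t|}\le Ce^{\gamma(T/2-L)}|f|_{p'}$. Therefore
\begin{equation}\label{sep}
\Big|\,\|f\|_*^2-\int_\Cy fGf\Big|\le Ce^{-2\gamma L}|f|_{p'}^2 .
\end{equation}
We call a function \emph{radial} if it depends on $t$ alone.

\begin{lemma}\label{Ldec}
Assume that $|u|_p=1$ and $\|u\|\le1+o(1)$. Then
$$u=\lambda(W_a+w),\qquad |\lambda|\to1,\qquad\|w\|\to0,\qquad Q(w,Z_{a,i})=0\quad(0\le i\le n+1).$$
If the distance from $u$ to the radial functions tends to zero, then $\zeta\to0$. If $u$ is radial, one can take $\zeta=0$.
\end{lemma}

\begin{proof}
Let $f=|u|^{p-2}u$. Then $|f|_{p'}=1$ and $1=\int fu\le\|f\|_*\|u\|$. By averaging, some slab of width $2\sqrt T$ carries at most $2/\sqrt T$ of $\int|f|^{p'}$. After a translation, it is the slab centered at $t=T/2$. Let $\tilde f$ be the restriction of $f$ to $\{|t|\le T/2-\sqrt T\}$. By \eqref{unif} and \eqref{sep}, $\int_\Cy\tilde fG\tilde f\ge1-o(1)$.

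The function $v=G\tilde f$ on $\Cy$ satisfies
$$|v|_p^2\le\int_\Cy vAv=\int_\Cy\tilde fv\le|v|_p ,$$
so (C) applies to it. Changing the sign of $u$ if necessary, we find $a$ with $\int\tilde fU_a\to1$. The uniform convexity of $L^{p'}$ gives $|\tilde f-U_a^{p-1}|_{p'}\to0$ on $\Cy$.

Since $U_a$ is even about $t=\tau$, this forces $|\tau|\le T/2$. The $L^{p'}$ norm of $U_a^{p-1}$ on $g^k\Sigma$ is $o(1)$ for $|k|=1$, and by \eqref{ptU} it is at most $Ce^{-\gamma(|k|-1)T}$ for $|k|\ge2$. Hence $|f-AW_a|_{p'}\to0$ on $M$. It follows that $Q(u,W_a)\to1$, and so $\|u-W_a\|\to0$.

Now minimize $\|u-\lambda W_a\|$ over $\lambda$ and $a$. We may restrict $\tau$ to $[0,T]$, and by \eqref{weak} the minimum is attained. The first order conditions are the stated orthogonality relations.

Suppose that $u$ is at distance $o(1)$ from the radial functions. The isometry $\omega\mapsto-\omega$ of $M$ then shows that $\|W_{(\tau,\zeta)}-W_{(\tau,-\zeta)}\|\to0$. By \eqref{hyp} and \eqref{phi},
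$$Q(W_{(\tau,\zeta)},W_{(\tau,-\zeta)})=\phi(2\operatorname{arsinh}|\zeta|)+O(\eps).$$
So $\zeta\to0$ by Lemma \ref{Lphi} (i).

Finally, let $u$ be radial. By \eqref{dW} we may minimize over $\lambda$ and $\tau$ only, with $\zeta=0$. Then $w$ is radial and orthogonal to $W_a$ and $\partial_\tau W_a$. It is also orthogonal to the derivatives $\partial_{\zeta_i}W_a$, since these have mean zero on every sphere $\{t\}\times\Sp^{n-1}$.
\end{proof}

For $y>0$ we write $D_y(u)=\|u\|^2-y|u|_p^2$.

\begin{lemma}\label{Lcoer}
Assume that $y\to1$, $\|V-W_a\|\to0$ and $\|w\|\to0$. Then, for large $j$,
$$D_y(V+w)\ge D_y(V)+D_y'(V)w+c\|w\|^2-C\sum_{i=0}^{n+1}Q(w,Z_{a,i})^2 .$$
\end{lemma}

\begin{proof}
We may assume $\tau=0$. Let $U=U_a$, $\Sigma'=\{|t|\le T/4\}$ and $X=\int_{\Sigma'}U^{p-2}w^2$. By \eqref{ptU} and \eqref{ptB}, $|V-U1_{\Sigma'}|_p\to0$. We expand $\int|V+w|^p$ to second order, with remainder $O(|w|_p^{\min\{p,3\}})$, and use the concavity of $r\mapsto r^{2/p}$. This gives
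\begin{equation}\label{tay}
D_y(V+w)-D_y(V)-D_y'(V)w\ge\|w\|^2-(p-1)X-o(\|w\|^2).
\end{equation}

Let $f=U^{p-2}w1_{\Sigma'}$, so that $|f|_{p'}\le C\|w\|$ and $X=\int fw\le\|f\|_*\|w\|$. By \eqref{spec}, \eqref{ptU} and \eqref{ptB}, the function $AZ_{a,i}$ differs by $o(1)$ in $L^{p'}$ from $x_i^aU^{p-1}1_{\Sigma'}$ if $i=0$, and from $p-1$ times this function if $i\geq1$. Hence
$$\Big|\int f\,x_i^aU\Big|\le|Q(w,Z_{a,i})|+o(\|w\|).$$
Combining this with \eqref{sep} and \eqref{gap}, we obtain
$$X^2\le\|w\|^2\big(\lambda_2^{-1}X+\Xi\big),\qquad\text{where }\ \Xi=C\sum_iQ(w,Z_{a,i})^2+o(\|w\|^2)\ge0 .$$
Therefore $X\le\lambda_2^{-1}\|w\|^2+\lambda_2\Xi$. Since $p-1<\lambda_2$, the claim follows from \eqref{tay}.
\end{proof}

By Proposition \ref{P1}, $D_1(W_a)=-(2\kappa+o(1))\eps_\zeta$ and $\|D_1'(W_a)\|_*^2=o(\eps_\zeta)$. So, for $a$ and $w$ as in Lemma \ref{Ldec}, Lemma \ref{Lcoer} and Young's inequality give
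\begin{equation}\label{far}
D_1(W_a+w)\ge-(2\kappa+o(1))\eps_\zeta+c\|w\|^2 .
\end{equation}

\subsection{The radial minimizer and its deformations}

Let $Y_0$ be the infimum of $\|u\|^2/|u|_p^2$ over nonzero radial functions, and write $D=D_{Y_0}$. Since $n\ge2$, the exponent $p$ is subcritical in one variable, so $Y_0$ is attained. Let $h$ be any radial minimizer. As $A$ preserves radial functions, $h$ solves
\begin{equation}\label{EL}
Ah=Y_0|h|_p^{2-p}|h|^{p-2}h .
\end{equation}
Thus $D(h)=0$, and $D'(h)=0$ on the whole of $\Hs$.

The function $h$ has a strict sign. To see this, normalize $|h|_p=1$ and put $f=|h|^{p-2}h$. Then $\int fGf=1/Y_0$ by \eqref{EL}. The radial function $v=G|f|$ satisfies $\|v\|^2=\int|f|v\le|v|_p\le Y_0^{-1/2}\|v\|$, so that $\int|f|G|f|\le1/Y_0$. The kernel of $G$ is positive. Hence $f$ does not change sign, and $h=Y_0Gf$ is strictly positive or strictly negative.

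\begin{proposition}\label{P2}
We have $1-Y_0=(2\kappa+o(1))\eps$. After a translation and multiplication by a constant, $h>0$ and
$$h=W_0+z,\qquad \|z\|^2=o(\eps),\qquad Q(z,Z_{0,i})=0\quad(0\le i\le n+1).$$
\end{proposition}

\begin{proof}
Testing with $W_0$ gives $Y_0\le1-(2\kappa+o(1))\eps$. By Lemma \ref{Ldec} we may write $h=W_0+z$, with $\|z\|\to0$ and the stated orthogonality. In particular $h>0$ and $|h|_p\to1$. By \eqref{far},
$$-(2\kappa+o(1))\eps\ge(Y_0-1)|h|_p^2=D_1(h)\ge-(2\kappa+o(1))\eps+c\|z\|^2 .$$
Both assertions follow.
\end{proof}

From now on $h$ is normalized in this way. We abbreviate $U_\zeta=U_{(0,\zeta)}$ and $W_\zeta=W_{(0,\zeta)}$, and we define
$$m_\zeta=\frac{W_\zeta}{W_0},\qquad H_\zeta=m_\zeta h=W_\zeta+m_\zeta z .$$
Note that $H_0=h$.

\begin{proposition}\label{P3}
There exists $\rho=\rho(n,s)>0$ such that, uniformly for $\zeta\in\R^n$ with $|\zeta|\le\rho$,
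$$D(H_\zeta)=2\kappa\eps\big(1-\jz^{-2\gamma}\big)+o(\eps)|\zeta|^2,\qquad \|D'(H_\zeta)\|_*\le o(\eps^{1/2})|\zeta| .$$
\end{proposition}

\begin{proof}
We allow $\zeta\in\mathbb C^n$ with $|\zeta|<2\rho$. We use principal branches of all powers, and extend $Q$ complex bilinearly.

\medskip
{\bf Step 1.} Estimates for $W_\zeta$.

We have $U_\zeta=U_0q_\zeta$, where $q_\zeta=(\jz-\zeta\cdot\omega/\cosh t)^{-\gamma}$ is holomorphic in $\zeta$ and $\|q_\zeta-1\|_{C^N}\le C|\zeta|$. All derivatives of $U_0$ are bounded by multiples of $U_0$. Since $m_\zeta-1=\Pi(U_0(q_\zeta-1))/W_0$, we obtain
\begin{equation}\label{m}
\|m_\zeta-1\|_{C^N}\le C|\zeta| .
\end{equation}
Fix $\rho$ so small that $|q_\zeta-1|\le\frac12$ and $|m_\zeta-1|\le\frac12$. The identities $AU_\zeta=U_\zeta^{p-1}$ and $\int U_\zeta^p=1$ persist by analytic continuation.

Let $B_0=W_0-U_0$. On $\Sigma$, the segment from $U_\zeta$ to $W_\zeta$ lies in the right half-plane. Its points have modulus comparable to $U_0$, and its length is at most $CB_0$. Hence
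$$|W_\zeta^p-U_\zeta^p|\le CU_0^{p-1}B_0,\qquad |AW_\zeta-W_\zeta^{p-1}|\le CU_0^{p-2}B_0\qquad\text{on }\Sigma .$$
The integral bounds in the proof of Proposition \ref{P1} now give
\begin{equation}\label{cx}
Q(W_\zeta,W_\zeta)=1+O(\eps),\qquad \int_MW_\zeta^p=1+O(\eps),\qquad |AW_\zeta-W_\zeta^{p-1}|_{p'}=o(\eps^{1/2}).
\end{equation}

\medskip
{\bf Step 2.} The energy.

Put $I(\zeta)=\int_Mh^pm_\zeta^p$ and $\Phi(\zeta)=Q(H_\zeta,H_\zeta)-Y_0I(\zeta)^{2/p}$. Then $\Phi(\zeta)=D(H_\zeta)$ for real $\zeta$. By \eqref{unif}, \eqref{m} and Proposition \ref{P2},
$$\|m_\zeta z\|=o(\eps^{1/2}),\qquad \ell:=\int_MW_\zeta^{p-1}m_\zeta z=o(\eps^{1/2}).$$
We use \eqref{cx} and the pointwise bound $|h^p-W_0^p-pW_0^{p-1}z|\le C(W_0^{p-2}z^2+|z|^p)$ to get
$$Q(H_\zeta,H_\zeta)=Q(W_\zeta,W_\zeta)+2\ell+o(\eps),\qquad I(\zeta)=\int_MW_\zeta^p+p\ell+o(\eps).$$
In particular $I(\zeta)$ is close to $1$, so $\Phi$ is holomorphic. Since $1-Y_0=O(\eps)$, the terms in $\ell$ cancel up to $o(\eps)$, and
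$$\Phi(\zeta)=Q(W_\zeta,W_\zeta)-Y_0\Big(\int_MW_\zeta^p\Big)^{2/p}+o(\eps).$$

By \eqref{cx}, the holomorphic functions
$$\Psi(\zeta)=\eps^{-1}\Phi(\zeta)-2\kappa\big(1-\jz^{-2\gamma}\big)$$
are uniformly bounded on the complex ball of radius $2\rho$. By Propositions \ref{P1} and \ref{P2} they tend to zero at real points. Montel's theorem and the identity theorem imply that $\Psi\to0$ on $\{|\zeta|\le\rho\}$, together with all derivatives. Since $D(h)=0$ and $D'(h)=0$, we have $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Hence $\Psi(\zeta)=o(1)|\zeta|^2$, which is the first assertion.

\medskip
{\bf Step 3.} The gradient.

The map
$$F(\zeta)=AH_\zeta-Y_0I(\zeta)^{\frac2p-1}h^{p-1}m_\zeta^{p-1}$$
is holomorphic with values in the complexification of $\Hs^*$, and it equals $\frac12D'(H_\zeta)$ for real $\zeta$. It differs from $AW_\zeta-W_\zeta^{p-1}$ by $O(\|z\|+\eps)$. So \eqref{cx} gives $\|F(\zeta)\|_*=o(\eps^{1/2})$, uniformly on the complex ball. As $F(0)=0$, the Schwarz lemma gives the second assertion.
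\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

We begin with the functions whose bubble is close to the axis $\zeta=0$. By \eqref{dW}, \eqref{m} and Proposition \ref{P2},
\begin{equation}\label{dH}
\|H_\zeta-h\|^2=\big(b+o(1)+O(|\zeta|^2)\big)|\zeta|^2\qquad\text{for }|\zeta|\le\rho .
\end{equation}

\begin{lemma}\label{Lnear}
Let $u=W_\zeta+w$, where $\zeta\to0$, $\|w\|\to0$ and $Q(w,Z_{(0,\zeta),i})=0$ for all $i$. Then, for every fixed $\eta>0$ and all large $j$,
$$D(u)\ge\Big(\frac\gamma b-\eta\Big)(1-Y_0)\|u-h\|^2 .$$
\end{lemma}

\begin{proof}
Let $a=(0,\zeta)$, and write $u=H_\zeta+w'$ with $w'=w-m_\zeta z$. Since $Q(z,Z_{0,i})=0$, we obtain from \eqref{lip} and \eqref{m} that
$$|Q(w',Z_{a,i})|\le|Q((m_\zeta-1)z,Z_{a,i})|+|Q(z,Z_{a,i}-Z_{0,i})|\le C\|z\||\zeta|=o(\eps^{1/2})|\zeta| .$$
We apply Lemma \ref{Lcoer} with $V=H_\zeta$ and $y=Y_0$. By Propositions \ref{P2} and \ref{P3} and Young's inequality,
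$$D(u)\ge(\gamma+o(1))(1-Y_0)|\zeta|^2+c\|w'\|^2 .$$
On the other hand, for any fixed $\delta>0$, \eqref{dH} gives
$$\|u-h\|^2\le(1+\delta)(b+o(1))|\zeta|^2+(1+\delta^{-1})\|w'\|^2 .$$
We choose $\delta$ small in terms of $\eta$. Since $1-Y_0\to0$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
For a radial minimizer $h$, let $\M_0=\{\lambda h(\cdot-\tau):\lambda,\tau\in\R\}$. We claim that for all sufficiently large $T$, all $O$, and every choice of $h$,
\begin{equation}\label{claim}
D(u)>(1-Y_0)\dist(u,\M_0)^2\qquad\text{for all }u\in\Hs\setminus\M_0 .
\end{equation}
Suppose that this is false. Then there are sequences $T\to\infty$, $O$, $h$ and $u\notin\M_0$ with
\begin{equation}\label{bad}
D(u)\le(1-Y_0)\dist(u,\M_0)^2 .
\end{equation}
We normalize $h$ as in Proposition \ref{P2}, which does not change $\M_0$.

Since $\dist(u,\M_0)\le\|u\|$, inequality \eqref{bad} implies $\|u\|\le|u|_p$. Moreover, \eqref{bad} is invariant under translations and multiplication by nonzero constants. By Lemma \ref{Ldec} we may therefore assume that
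$$u=W_\zeta+w,\qquad\|w\|\to0,\qquad Q(w,Z_{(0,\zeta),i})=0\quad(0\le i\le n+1).$$
Along a subsequence, $\zeta/\jz\to v$ with $|v|\le1$.

\medskip
{\bf Case 1.} $v=0$.

Here $\zeta\to0$. Since $\gamma/b>1$ and $u\ne h$, Lemma \ref{Lnear} gives
$$D(u)>(1-Y_0)\|u-h\|^2\ge(1-Y_0)\dist(u,\M_0)^2 .$$
This contradicts \eqref{bad}.

\medskip
{\bf Case 2.} $v\ne0$.

Since $\dist(u,\M_0)^2\le\|u\|^2-Q(u,h)^2/\|h\|^2$, inequality \eqref{bad} implies
\begin{equation}\label{bad2}
Y_0D_1(u)+(1-Y_0)\frac{Q(u,h)^2}{\|h\|^2}\le0 .
\end{equation}
By \eqref{EL} and the positivity of $h$,
$$\jz^\gamma Q(W_\zeta,h)\ge(1-o(1))\int_\Sigma\Big(\cosh t-\frac{\zeta\cdot\omega}{\jz}\Big)^{-\gamma}h^{p-1}.$$
We have $h1_\Sigma\to U_0$ in $L^p(\Cy)$, and hence almost everywhere along a subsequence. Fatou's lemma and Lemma \ref{Lphi} (iii) give
$$\liminf_{j\to\infty}\ \jz^\gamma Q(W_\zeta,h)\ge1+\beta|v|^2>1 .$$

Fix $\delta\in(0,1)$ such that $\Theta:=(1-\delta)(1+\beta|v|^2)^2>1$. Since $\|h\|\to1$,
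$$Q(u,h)^2\ge(1-\delta)Q(W_\zeta,h)^2-\delta^{-1}Q(w,h)^2\ge(\Theta-o(1))\jz^{-2\gamma}-2\delta^{-1}\|w\|^2 .$$
By \eqref{far} and Proposition \ref{P2}, the left side of \eqref{bad2} is therefore at least
$$2\kappa\big(\Theta-1-o(1)\big)\eps_\zeta+\big(c-C\delta^{-1}\eps\big)\|w\|^2 .$$
This is positive for large $j$, which contradicts \eqref{bad2}.

\medskip
Both cases are impossible, so \eqref{claim} holds for all $T\ge T_0$, with some $T_0=T_0(n,s)$. By Proposition \ref{P2} we may also assume that $Y_0<1$ for these $T$. Then $D\ge0$ on $\Hs$, with equality exactly on $\M_0$. Hence $Y=Y_0$ and $\M=\M_0$, and \eqref{claim} is \eqref{main}.

It remains to prove that the constant is sharp. Enlarging $T_0$, we may assume that the error terms $o(1)$ in Proposition \ref{P1} are bounded for $T\ge T_0$. Fix such a $T$ and let $|\zeta|\to\infty$. Then $\|W_\zeta\|\to1$ and $|W_\zeta|_p\to1$. The translates of $h$ form a compact set, so \eqref{weak} gives $\dist(W_\zeta,\M)\to1$. Thus $\mathcal S(W_\zeta)\to1-Y$, and $c(M)=1-Y$. The asymptotic formula in Theorem \ref{T2} is contained in Proposition \ref{P2}.
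\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Note that $\gamma/b=\frac{2(n+1)}{n+2s}$.

\medskip
{\bf Step 1.} The upper bound for $c_{\rm loc}$.

Fix a large $j$ and let $\zeta\to0$ in $\R^n$. The linear term in the Taylor expansion of $H_\zeta$ has mean zero on every sphere $\{t\}\times\Sp^{n-1}$. So it is orthogonal to all radial functions, and in particular to $\M$. Hence $\dist(H_\zeta,\M)=\|H_\zeta-h\|+O(|\zeta|^2)$. By Proposition \ref{P3} and \eqref{dH},
$$c_{\rm loc}(M)\le\limsup_{\zeta\to0}\mathcal S(H_\zeta)\le\Big(\frac\gamma b+o(1)\Big)(1-Y).$$

\medskip
{\bf Step 2.} The lower bound for $c_{\rm loc}$.

For each $j$ choose $u$ with
$$|u|_p=1,\qquad 0<\dist(u,\M)\le\|u\|/j,\qquad \mathcal S(u)\le c_{\rm loc}(M)+\eps/j .$$
Then $\|u\|\to1$, and the distance from $u$ to the radial functions tends to zero. By Lemma \ref{Ldec}, a multiple of a translate of $u$ satisfies the hypotheses of Lemma \ref{Lnear}. Hence $\mathcal S(u)\ge(\gamma/b-o(1))(1-Y)$. Together with Step 1, this proves the first assertion.

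\medskip
{\bf Step 3.} Minimizing sequences.

Fix $T$ so large that $c_{\rm loc}(M)>c(M)$. Define
$$\mathcal N(u)=\|u\|^2+\frac{1-Y}{Y}\max_{\tau\in\R}\frac{Q(u,h(\cdot-\tau))^2}{\|h\|^2}.$$
Then
$$D(u)-(1-Y)\dist(u,\M)^2=Y\big(\mathcal N(u)-|u|_p^2\big).$$
By Theorem \ref{T1}, $\mathcal N(u)\ge|u|_p^2$, with equality only on $\M$.

Let $\|u_i\|=1$ and $\mathcal S(u_i)\to c(M)$. In the rest of the proof, limits refer to $i\to\infty$. We have $\mathcal N(u_i)-|u_i|_p^2\to0$. Along a subsequence, $u_i=u+r_i$, where $r_i\to0$ weakly and almost everywhere. By compactness of the set of translates of $h$,
$$\mathcal N(u_i)=\mathcal N(u)+\|r_i\|^2+o(1),\qquad \mathcal N(r_i)=\|r_i\|^2+o(1).$$
The Br\'ezis--Lieb lemma \cite{BL83} now yields
$$|u|_p^2+|r_i|_p^2\le\mathcal N(u)+\|r_i\|^2+o(1)=\big(|u|_p^p+|r_i|_p^p\big)^{2/p}+o(1).$$

Suppose that $u\ne0$. Since $p>2$, this forces $|r_i|_p\to0$. It follows that $\|r_i\|\to0$ and $\mathcal N(u)=|u|_p^2$. So $u_i\to u\in\M$, and therefore $\liminf\mathcal S(u_i)\ge c_{\rm loc}(M)>c(M)$, a contradiction. Thus every weak limit point of $(u_i)$ is zero, and the proof is finished.
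\end{proof}

\end{document}
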